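\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\BG}{\mathrm{B}\Gamma}
\newcommand{\FG}{\overline{\mathrm{B}\Gamma}}

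\title[Holomorphic contact structures on open manifolds]{On holomorphic contact structures on open manifolds and the connectivity of their classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the contact version of the Gromov--Landweber--Adachi problem, which asks whether every formal complex contact structure on an open manifold is homotopic to a holomorphic one. We prove that it is in complex dimensions $3$ and $5$. In particular, an open $6$-manifold has a holomorphic contact structure if and only if it is spin. In complex dimension $2n+1\geq 7$ we prove the same statement when the rational homology vanishes from degree $2n+4$ on, or when the Chern classes are rationally trivial. The remaining cases are left open.
\end{abstract}
\maketitle

\section{Introduction}
Haefliger's theory of classifying spaces (\cite{Hae71}) turns the construction of an atlas on an open manifold into a lifting problem. We apply it to holomorphic contact structures. Let $d=2n+1\geq 3$. Such a structure on a complex $d$-fold $M$ is a holomorphic hyperplane field $\xi$ whose Levi form $\Lambda^2\xi\to L=TM/\xi$ is nondegenerate. By Darboux's theorem, it amounts to an atlas with transition maps in the \'etale groupoid $\Gamma$ of germs of biholomorphisms of $\bC^d$ preserving the kernel of
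\[
\alpha_0=dz+\sum_{i=1}^n(x_i\,dy_i-y_i\,dx_i).
\]
Let $P\subset \mathrm{GL}_d(\bC)$ be the stabilizer of the hyperplane $\ker\alpha_0(0)$ and of its Levi form. Derivatives of germs give a map
\[
\nu\colon \BG\to \B P,
\]
and we write $\FG$ for its homotopy fiber. A \emph{formal complex contact structure} on a smooth $2d$-manifold $M$ is a reduction of its structure group to $P$. It consists of an almost complex structure, a complex hyperplane field $\xi$ and a nondegenerate complex bilinear form $\Lambda^2\xi\to TM/\xi$. We call $M$ \emph{open} if it has no compact component.

For complex structures alone, Landweber (\cite{Lan74}) and Adachi (\cite{Ada77}) proved that the corresponding homotopy fiber is connected up to the complex dimension. Samuelsen (\cite{Sam25}) integrated almost complex structures on open $8$-manifolds, and Qian and Tang (\cite{QT26}) recently did so in every dimension. For real contact structures, the h-principle on open manifolds is a theorem of Gromov (\cite{Gro86}). These results suggest the following.

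\begin{conj}\label{conj}
Every formal complex contact structure on an open manifold $M$ is homotopic to a holomorphic contact structure for some complex structure on $M$.
\end{conj}

The closest earlier result is due to Forstneri\v{c} (\cite{For20}). He proved that a formal structure on a Stein manifold is homotopic to one that is holomorphic on a diffeotopic Stein domain. Together with Eliashberg's construction of Stein structures (\cite{Eli90}), this proves Conjecture \ref{conj} when $M$ has handles of index at most $d$. We do not know of an earlier result beyond this range, while a general open $2d$-manifold needs handles of index up to $2d-1$.

\subsection{On Conjecture \ref{conj} in low dimensions}
We settle the first two dimensions with no hypothesis on the manifold.

\begin{thm}\label{low}
Conjecture \ref{conj} holds for all open manifolds of real dimension $6$ or $10$.
\end{thm}

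\begin{cor}\label{spin}
An open $6$-manifold admits a holomorphic contact structure if and only if it is orientable and spin.
\end{cor}

\subsection{On Conjecture \ref{conj} in all dimensions}
The starting point is the contact analogue of the theorem of Landweber and Adachi.

\begin{thm}\label{connectivity}
The space $\FG$ is $d$-connected.
\end{thm}

Obstruction theory then produces a lift over complexes of dimension $d+1$. Above that dimension the homotopy groups of $\FG$ are unknown. Nevertheless, we show that torsion in the homology of $M$ never obstructs.

\begin{thm}\label{rational}
Let $M$ be an open manifold of dimension $4n+2$ with a formal complex contact structure. Suppose that its classifying map $M\to \B P$ factors up to homotopy through a space $Y$ with $H_j(Y;\bQ)=0$ for all $j\geq 2n+4$. Then the formal structure is homotopic to a holomorphic one. This applies in each of the following cases:
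\begin{enumerate}
\item $H_j(M;\bQ)=0$ for all $j\geq 2n+4$;
\item all Chern classes of $TM$ vanish rationally.
\end{enumerate}
\end{thm}

For example, case (1) covers the complement of a point in any closed connected $(4n+2)$-manifold with $b_1=\dots=b_{2n-2}=0$, whatever its fundamental group.

\begin{rem}
We do not prove Conjecture \ref{conj} in general when $n\geq 3$. In those dimensions our result is Theorem \ref{rational}.
\end{rem}

\begin{rem}
The proof of Theorem \ref{connectivity} combines Landweber's complexification argument with the convex integration used in \cite{For20}. The rational obstruction class of Section \ref{obstruction} is the one that Qian and Tang (\cite[Sections 2 and 3]{QT26}) constructed for complex structures. It rests on the Euler class of Klein and Williams (\cite{KW07}) and on Milnor's use of the transfer (\cite{Mil83}). Qian and Tang kill this class with a linear foliation on an open subset of a vector space, which does not come with a transverse contact structure. We instead evaluate the class on closed orbifolds with torus actions, by localizing at the fixed points. In dimension $10$ the decisive orbifold is built from the Hilbert scheme of two points.
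\end{rem}

\section{Making formal contact structures holomorphic along spheres}
\subsection{Background}\label{back}
The group $K=\mathrm{Sp}(n)\cdot\mathrm{U}(1)$ acts on $\bC^{2n}\oplus\bC$ by $(v,z)\mapsto (uAv,u^2z)$. These linear maps preserve $\ker\alpha_0$, and $K$ is a maximal compact subgroup of $P$. We write $B$ for the simply connected space $\B P\simeq\B K$. Let $l=c_1(L)$, and let $\pm t_1,\dots,\pm t_n$ be the Chern roots of $\xi\otimes L^{-1/2}$. Then
\[
H^*(B;\bQ)=\bQ[l,s_1,\dots,s_n],\qquad s_k=t_1^{2k}+\dots+t_n^{2k}.
\]

A map from a manifold $X$ to $\BG$ is represented by a map $X\to W$, where $W$ is a manifold with a foliation carrying a transverse holomorphic contact structure. One can take $W$ to be a disc bundle over $X$ (\cite{Hae71}). We denote the normal bundle of the foliation by $N_W$. The following is Haefliger's criterion.

\begin{lem}\label{criterion}
A formal structure on an open manifold $M$ is homotopic to a holomorphic one if its classifying map lifts to $\BG$.
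\end{lem}
\begin{proof}
The lift gives a map $g\colon M\to W$ and an isomorphism $\Phi\colon TM\to g^*N_W$ of $P$-bundles. By the Gromov--Phillips theorem (\cite{Phi70,Gro86}), the pair $(g,\Phi)$ is homotopic through real bundle isomorphisms to $(g_1,dg_1)$, with $g_1$ transverse to the foliation. Pull back the $P$-structure of $N_W$ along this homotopy. The structure at the end is the holomorphic contact structure induced by $g_1$.
\end{proof}

We use three analytic facts.
\begin{itemize}
\item An open first order differential relation is ample if it meets each principal subspace in the empty set, the whole subspace, or the complement of an affine subspace of real codimension $2$. Ample relations satisfy the parametric and relative h-principle (\cite{Gro86}, \cite[Chapter 18]{EM02}).
\item A smooth function on a totally real submanifold can be $C^1$-approximated on compact sets by functions holomorphic on a neighborhood (\cite{RS74}).
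\item For a smooth path $\alpha_t$ of holomorphic contact forms, Gray's vector field $Y_t$ is defined by $\alpha_t(Y_t)=0$ and $(\iota_{Y_t}d\alpha_t+\dot\alpha_t)|_{\ker\alpha_t}=0$. It is holomorphic, and its local flows carry $\ker\alpha_t$ to $\ker\alpha_{t'}$.
\end{itemize}

\subsection{Proof of Theorem \ref{connectivity}}
Let $0\leq j\leq d$. A map $S^j\to\FG$ is represented by a foliated disc bundle $W$ over $S^j$ and a trivialization $\phi$ of the $P$-bundle $N_W$. We show that this map is null-homotopic. Put $\Sigma=S^j\times\bR^{d-j}$. The bundle $T\Sigma\otimes\bC$ is stably trivial and has rank $d\geq j$, so it is trivial.

First we realize the given structure on a complex manifold. Consider maps $g\colon\Sigma\to W$ for which $dg$ induces an isomorphism $T\Sigma\otimes\bC\to g^*N_W$. The determinant is complex linear in each column, so this relation is ample. Since both bundles are trivial, there is a solution $g$ homotopic to the composite $\Sigma\to S^j\to W$. Extend $g$ in the directions $iT\Sigma$ to a map transverse to the foliation, defined on a neighborhood $X$ of the zero section of $T\Sigma$. Then $X$ is a holomorphic contact manifold, framed by $\phi$, in which $\Sigma$ is totally real of maximal dimension. The inclusion $S^j\subset X$ represents the given map to $\FG$.

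From now on we shrink $X$ around $S^j$ when needed. In particular, we take $X$ to be a Stein tube. By Oka's principle, the contact structure is the kernel of a holomorphic $1$-form $\alpha$ in the homotopy class of trivializations of $L$ given by $\phi$. After a homotopy of $\phi$, the frame $\phi$ is \emph{adapted} to $\alpha$. By this we mean that it carries $(\alpha,d\alpha|_{\ker\alpha})$ to the value of $(\alpha_0,d\alpha_0|_{\ker\alpha_0})$ at the origin.

Next we find a second contact form. The same ample relation, with target $\bC^d$, gives a map $\Sigma\to\bC^d$ whose complexified differential is an isomorphism homotopic to $\phi$. Approximate it by a holomorphic map $h$. Since $TX|_\Sigma=T\Sigma\otimes\bC$, the map $h$ is a local biholomorphism near $S^j$. Let $\phi'$ be the pullback under $h$ of the Heisenberg invariant frame of $\bC^d$. It is adapted to $\alpha'=h^*\alpha_0$, and it is joined to $\phi$ by a path $\phi_t$ of complex frames. The framed structure $(\alpha',\phi')$ is null-homotopic in $\FG$, because it is pulled back from $\bC^d$.

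It remains to join $(\alpha,\phi)$ to $(\alpha',\phi')$. Consider the relation $a\wedge(da)^n\neq0$ for complex valued $1$-forms $a$ on $\Sigma$. Along a principal subspace, $da$ changes to $da+\tau\wedge\eta$, where the real covector $\tau$ is fixed and the complex covector $\eta$ varies. The expression
\[
a\wedge(da+\tau\wedge\eta)^n=a\wedge(da)^n+n\,a\wedge(da)^{n-1}\wedge\tau\wedge\eta
\]
is complex affine in $\eta$, so the relation is ample. The frames $\phi_t$ determine a path of formal solutions from $\alpha|_\Sigma$ to $\alpha'|_\Sigma$. By the h-principle, this path is homotopic relative to its ends to a path $a_t$ of genuine solutions.

Subdivide the time interval finely. At the interior division points, approximate $a_t$ in the $C^1$ sense by holomorphic forms, by approximating its coefficients in the basis $dh_1,\dots,dh_d$. Linear interpolation gives a piecewise smooth path $\alpha_t$ of holomorphic contact forms near $S^j$, from $\alpha$ to $\alpha'$, in the same formal homotopy class. The map from frames to pairs $(a,b|_{\ker a})$ with $a\wedge b^n\neq0$ is a fibration. Hence $\phi$ and $\phi'$ are joined by a path of frames adapted to $\alpha_t$.

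Finally, the orbits of $\partial_t+Y_t$ foliate $X\times[0,1]$ and their holonomy is holomorphic and contact. With the adapted frames, this foliation gives a homotopy in $\FG$ from $(\alpha,\phi)$ to $(\alpha',\phi')$. \qed

\section{Tori vs their torsion subgroups}
\subsection{The obstruction class}\label{obstruction}
This subsection follows \cite[Sections 2 and 3]{QT26}, with $K$ in place of the unitary group. For a local system of spectra $\cM$ on $B$ and a map $X\to B$, let $\bH^k(X;\cM)$ be $\pi_{-k}$ of the spectrum of sections over $X$. We use the same notation for pairs. If $\cM$ has finitely many nonzero homotopy groups, its Postnikov tower gives a natural spectral sequence
\begin{equation}\label{ss}
H^j(X;\pi_t\cM)\Longrightarrow\bH^{j-t}(X;\cM).
\end{equation}
The coefficients are constant because $B$ is simply connected.

Take the fiberwise suspension spectrum of $\nu$, with a disjoint base point, and the fiber of its augmentation to the sphere spectrum $\bS$. This is a local system with fiber $\Sigma^\infty\FG$. Let $\cA$ be its truncation to degrees at most $4n$. By Theorem \ref{connectivity}, the homotopy groups of $\cA$ lie in degrees $[d+1,4n]$. The connecting map $\bS\to\Sigma\cA$ defines a class
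\[
\delta\in\bH^1(B;\cA).
\]
A lift of $X\to B$ to $\BG$ determines a null-homotopy of $\delta$ over $X$.

\begin{lem}\label{delta}
If $M$ is an open $(4n+2)$-manifold with a formal structure and $\delta|_M=0$, then the formal structure is homotopic to a holomorphic one.
\end{lem}
\begin{proof}
The space $\BG$ maps over $B$ to the fibration of null-homotopies of $\delta$. On a fiber this is the map $\FG\to\Omega^\infty\tau_{\leq 4n}\Sigma^\infty\FG$. By Theorem \ref{connectivity} and Freudenthal's theorem, it is $(4n+1)$-connected. The manifold $M$ has the homotopy type of a complex of dimension at most $4n+1$. So a null-homotopy of $\delta|_M$ lifts to $\BG$, and Lemma \ref{criterion} applies.
\end{proof}

Let $\cL$ be the fiberwise function spectrum from the rational sphere to $\cA$, and let $e\colon\cL\to\cA$ be the evaluation map. The groups $V_t=\pi_t\cL$ are rational vector spaces, and there are exact sequences
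\[
0\to\mathrm{Ext}(\bQ,\pi_{t+1}\cA)\to V_t\to\mathrm{Hom}(\bQ,\pi_t\cA)\to0.
\]
Hence $V_t=0$ unless $d\leq t\leq 4n$.

Suppose we are given maps $X'\to X\to B$, where $X'\to X$ is an isomorphism on mod $p$ homology for every prime $p$, and a lift of $X'\to B$ to $\BG$. The lift defines a class in $\bH^1(X,X';\cA)$ that maps to $\delta|_X$. The groups $H^*(X,X';A)$ are uniquely divisible for every abelian group $A$. So the relative section spectrum of $\cA$ is rational, and $e$ induces an isomorphism $\bH^1(X,X';\cL)\cong\bH^1(X,X';\cA)$. Forgetting the pair, we obtain a class
\[
o(X,X')\in\bH^1(X;\cL).
\]
It is natural for maps of pairs that respect the lifts up to homotopy, and it satisfies
\begin{equation}\label{o}
e_*o(X,X')=\delta|_X,\qquad o(X,X')|_{X'}=0.
\end{equation}

For a compact torus $T$, let $\mu_T$ be its torsion subgroup with the discrete topology. The homotopy fiber of $\B\mu_T\to\B T$ is $\B\bQ^{\dim T}$, which is acyclic mod $p$. Let $T_K$ be the diagonal maximal torus of $K$. A homomorphism $T\to T_K$ makes $\mu_T$ act on $\bC^d$ by linear contact maps, and so gives a lift $\B\mu_T\to\BG$. We call it the \emph{linear lift}.

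\begin{lem}\label{omega}
There is a class $\omega\in\bH^1(B;\cL)$ such that $e_*\omega=\delta$, and such that $\omega|_{\B T}=o(\B T,\B\mu_T)$ for the linear lift of every homomorphism $T\to T_K$.
\end{lem}
\begin{proof}
Let $N$ be the normalizer of $T_K$. Let $N_0\subset N$ be the discrete group generated by $\mu_{T_K}$, the permutation matrices and the quaternionic matrix $\mathrm{diag}(j,1,\dots,1)$. It is an extension of the Weyl group by $\mu_{T_K}$. So $\B N_0\to\B N$ has homotopy fiber $\B\bQ^{n+1}$, and the linear action of $N_0$ defines $o(\B N,\B N_0)$.

The map $\B N\to B$ is a rational homology isomorphism. By \eqref{ss}, the class $o(\B N,\B N_0)$ is the restriction of a unique $\omega\in\bH^1(B;\cL)$. The statement about tori follows by naturality.

By \eqref{o}, the class $e_*\omega-\delta$ vanishes on $\B N$. The fiberwise Becker--Gottlieb transfer (\cite{BG75}) gives maps $\bS\to\Sigma^\infty_+K/N\to\bS$ of local systems on $B$. Their composite has degree $\chi(K/N)=1$ on each fiber, so it is an equivalence. Therefore restriction to $\B N$ is injective for all coefficients, and $e_*\omega=\delta$.
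\end{proof}

\subsection{Proof of Theorem \ref{rational}}
We evaluate $\omega$ on the following objects.

\begin{defn}
A \emph{test orbifold} is a closed orbifold $Z$ with $H^{\mathrm{odd}}(Z;\bQ)=0$, an action of a compact torus $T$ on $Z$ with finitely many fixed points, and an equivariant continuous map $Z\to W$. Here $W$ is an orbifold, not necessarily Hausdorff, with a $T$-invariant foliation that has a $T$-invariant transverse holomorphic contact structure of complex dimension $d$.
\end{defn}

We write $Z$ also for the classifying space of the orbifold, and $Z_T$ and $Z_\mu$ for its homotopy quotients by $T$ and $\mu_T$. The normal bundle $N_W$ gives a map $Z_T\to B$. Since $\mu_T$ is discrete, the foliation gives a lift $Z_\mu\to\BG$.

At a fixed point $s$, a torus $T_s$ finitely covering $T$ acts on the uniformizing chart. This gives a map of pairs $(\B T_s,\B\mu_{T_s})\to(Z_T,Z_\mu)$. As $Z$ has no odd cohomology, $H^*(Z_T;\bQ)$ is a free module over $H^*(\B T;\bQ)$ and is concentrated in even degrees. By Borel's localization theorem (see \cite{AB84}), the restriction
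\begin{equation}\label{loc}
H^*(Z_T;\bQ)\to\bigoplus_sH^*(\B T_s;\bQ)
\end{equation}
is injective. All these spaces have finite rational type, so the same holds with coefficients in any rational vector space.

\begin{lem}\label{epsilon}
For every test orbifold there is a class $\epsilon\in\bH^1(Z_T;\cL)$ that vanishes on each $\B T_s$ and satisfies $\epsilon|_Z=\omega|_Z$.
\end{lem}
\begin{proof}
The map $Z_\mu\to Z_T$ has mod $p$ acyclic homotopy fiber, so we can set
\[
\epsilon=\omega|_{Z_T}-o(Z_T,Z_\mu).
\]
The map $Z\to Z_T$ factors through $Z_\mu$, so $\epsilon|_Z=\omega|_Z$ by \eqref{o}.

The torus $T_s$ acts by contact maps on the germ of the local leaf space of $W$ at the image of $s$. By Lemma \ref{omega} and naturality, it is enough to conjugate this action by a contact germ into $T_K$. By Bochner's theorem, the action is linear in suitable holomorphic coordinates. Let $\chi$ be its character on the line $L$ at the origin. Averaging a contact form against $\chi$ gives a contact form $\alpha$ that transforms by $\chi$. Choose a basis of weight vectors in which $\alpha$ and $d\alpha|_{\ker\alpha}$ agree at the origin with the corresponding data for $\alpha_0$. In this basis $T_s$ acts through $T_K$, and $\alpha_0$ also transforms by $\chi$. The forms $(1-t)\alpha_0+t\alpha$ are contact near the origin. Their Gray vector field is invariant and vanishes at the origin, and its flow is the required conjugacy.
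\end{proof}

Our first test orbifolds are the manifolds $\bP T^*X$ of tangent hyperplanes, where $X$ is a product of projective spaces of total dimension $n+1$. They are holomorphic contact manifolds, so we take $W=Z$. The torus of $X$ acts on $\bP T^*X$ with isolated fixed points.

Let $H\subset TX$ be the tautological hyperplane bundle, with Chern roots $y_1,\dots,y_n$. Then $L=TX/H$, and topologically $\xi=H\oplus\mathrm{Hom}(H,L)$. So $t_i=y_i-l/2$, and the Chern roots of $TX$ are $l,y_1,\dots,y_n$.

\begin{lem}\label{detect}
A class in $H^{2n+2}(B;\bQ)$ that vanishes on all these $\bP T^*X$ is zero.
\end{lem}
\begin{proof}
Regard the class as a polynomial in $l,y_1,\dots,y_n$ that is symmetric in the $y_i$. It can be written as $\sum_{i=0}^nl^iQ_i$, where $Q_i$ is symmetric in all $n+1$ variables and has degree $n+1-i$. By the projective bundle theorem, each $Q_i$ vanishes on $TX$ for every $X$.

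Let $X'$ be a product of projective spaces of dimension $n+1-i$. Take $X=X'\times(\bP^1)^i$ and restrict to $X'$. We find that the Chern number $Q_i[X']$ is zero. The matrix of Chern numbers of such products is nonsingular (\cite[Theorem 16.7]{MS74}), so $Q_i=0$.
\end{proof}

The lowest Postnikov layer of $\cL$ gives a natural map
\[
b\colon\bH^1(X;\cL)\to H^{d+1}(X;V_d).
\]

\begin{prop}\label{bottom}
We have $b(\omega)=0$. For every test orbifold, $b(\epsilon)=0$.
\end{prop}
\begin{proof}
The class $b(\epsilon)$ vanishes on each $\B T_s$, so it is zero by \eqref{loc}. Hence $b(\omega)$ vanishes on every test orbifold. Since $d+1=2n+2$, Lemma \ref{detect} shows that $b(\omega)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
By Proposition \ref{bottom}, the class $\omega$ lifts to $\tau_{\geq d+1}\cL$. As $d+2$ is odd, we have $H^{d+2}(B;V_{d+1})=0$, so $\omega$ lifts further to $\tau_{\geq d+2}\cL$. By \eqref{ss}, the group $\bH^1(Y;\tau_{\geq d+2}\cL)$ is built from subquotients of the groups $H^j(Y;V_{j-1})$ with $j\geq d+3=2n+4$. These groups vanish by hypothesis. Therefore $\delta|_M=e_*\omega|_M=0$, and Lemma \ref{delta} finishes the proof.

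In case (1) take $Y=M$. In case (2), the identity $c_1(TM)=(n+1)l$ shows that $l$ vanishes rationally, and then so do all the $s_k$. Take for $Y$ the homotopy fiber of the rational equivalence
\[
(l,s_1,\dots,s_n)\colon B\to K(\bQ,2)\times\prod_{k=1}^n K(\bQ,4k).
\]
It is a nilpotent space with torsion homotopy groups, so it is rationally acyclic.
\end{proof}

\subsection{Proof of Theorem \ref{low}}
In dimension $6$, the theorem is case (1) of Theorem \ref{rational} with $n=1$. We deduce the corollary before turning to dimension $10$.

\begin{proof}[Proof of Corollary \ref{spin}]
A contact threefold has $c_1=2l$, so it is spin. Conversely, an open spin $6$-manifold has the homotopy type of a complex of dimension at most $5$. Since $\mathrm{Spin}(6)/\mathrm{SU}(3)=S^7$ and $\mathrm{SU}(3)/\mathrm{SU}(2)=S^5$, its structure group reduces to $\mathrm{SU}(2)=\mathrm{Sp}(1)\subset K$. Now apply the six-dimensional case of Theorem \ref{low}.
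\end{proof}

From now on $n=2$, and our goal is to prove that $\omega=0$. The group $H^8(B;\bQ)$ has basis $l^4$, $l^2s_1$, $s_1^2$, $s_2$. We need test orbifolds that detect the last two classes and on which $l$ vanishes.

\begin{lem}\label{symp}
There are two test orbifolds $Z_1$ and $Z_2$ of dimension $8$, with $l=0$ in the equivariant cohomology of each, such that
\[
\int_{Z_1}s_1^2\neq0,\qquad\int_{Z_1}s_2=0,\qquad\int_{Z_2}s_2\neq0.
\]
\end{lem}
\begin{proof}
We begin with a transversely symplectic surface. Let $\bC^*$ act on $U=\bC^3\setminus\{0\}$ with weights $(1,1,-2)$. Let $v$ be the generator of this action and let $E$ be the Euler field. The form
\[
\lambda=\tfrac13\,\iota_E\iota_v(dz_1\wedge dz_2\wedge dz_3)
\]
satisfies $\iota_v\lambda=0$ and $d\lambda=\iota_v(dz_1\wedge dz_2\wedge dz_3)$. So $\lambda$ is basic for the orbit foliation, and $d\lambda$ is a transverse holomorphic symplectic form. The foliation descends to the orbifold $U/S^1$. This orbifold contains $S=S^5/S^1$, which has the rational cohomology of $\bP^2$.

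Let a circle act on $U$ with weights $(1,-1,0)$. It preserves $\lambda$, and its fixed points on $S$ are the three coordinate axes. If $w$ generates the cohomology of its classifying space, the weights at these points are $\pm2w$, $\pm2w$ and $\pm w$, both tangent to $S$ and normal to the foliation. The last point has isotropy of order $2$.

Suppose that an equivariant class restricts to $f(u)$ at each fixed point with weights $\pm u$. For one of the two orientations, the localization formula (\cite{AB84}, and \cite{Mei98} for orbifolds) gives its integral as
\begin{equation}\label{int}
2\cdot\frac{f(2w)}{4w^2}-\frac{f(w)}{2w^2}=\frac{f(2w)-f(w)}{2w^2}.
\end{equation}
The relative signs are forced by the vanishing of the integral of $1$. The integrals of $1$, $u^2$ and $u^4$ are thus $0$, $\frac32$ and $\frac{15}2w^2$.

Let $Z_1=S\times S$, with the product action of two circles. Map it to $W=(U/S^1)^2\times\{0\}\subset(U/S^1)^2\times\bC$, and give the latter the transverse contact form $dz+\lambda_1+\lambda_2$. This form is invariant, so $l=0$ equivariantly. At a fixed point $s_k=u_1^{2k}+u_2^{2k}$. By \eqref{int}, we have $\int s_2=0$ and $\int s_1^2=2(\frac32)^2$.

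To construct $Z_2$, let $N_x\subset\bC^3$ be the Hermitian orthogonal complement of $v(x)$, for $x\in S^5$. Let $\Sigma_x$ be the ball of a small radius $2\rho$ about $x$ in the affine plane $x+N_x$. Each $\Sigma_x$ is transverse to the orbit foliation. The balls form a bundle over $S^5$, and the pulled back foliation on its total space is transverse to the fibers. Its holonomy is holomorphic and preserves $\lambda$. The circle $S^1\subset\bC^*$ acts along its leaves, so all this descends to a foliated bundle $\Sigma\to S$.

Form two more bundles over $S$. The first has as fiber the orbifold $[\Sigma_x^2/\mathfrak S_2]$. The second has as fiber the Hilbert scheme $\Sigma_x^{[2]}$, which is the quotient by $\mathfrak S_2$ of the blow-up of $\Sigma_x^2$ along the diagonal. Both constructions are natural for local biholomorphisms, so both bundles inherit foliations transverse to their fibers. The involution acts on the blow-up as a reflection in the exceptional divisor. Hence the invariant form $\lambda_1+\lambda_2$ descends to a holomorphic form on $\Sigma_x^{[2]}$, and its differential is the usual symplectic form (\cite{Bea83}).

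Glue the two bundles along their common open subset of pairs of distinct points, and take the product with $\bC$. The result is a non-Hausdorff foliated orbifold $W$ with the invariant transverse contact form $dz+\lambda_1+\lambda_2$.

Let $D_x\subset N_x$ be the closed ball of radius $\rho$, and let $\widetilde D_x$ be its blow-up at the origin. The rule $y\mapsto\{x+y,x-y\}$ gives maps
\[
[D_x/{\pm1}]\to[\Sigma_x^2/\mathfrak S_2],\qquad \widetilde D_x/{\pm1}\to\Sigma_x^{[2]}.
\]
They agree in $W$ along the common boundary $\bR\bP^3$ of their sources. Glue the two sources along that boundary to obtain a closed orbifold $Q_x$. Since $\widetilde D_x/{\pm1}$ is a disc bundle over $\bP^1$, the orbifold $Q_x$ has the rational cohomology of $\bP^2$. The $Q_x$ form a bundle $Z_2\to S$ associated with the $\mathrm{SU}(2)$-bundle $N_x$, and we have an equivariant map $Z_2\to W$. The base and the fiber have only even cohomology, so the same is true of $Z_2$.

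Over a fixed point of $S$ with weights $\pm u$, the fiber $Q_x$ has three fixed points. Two lie on the exceptional curve and have weights $\pm2u$. The third is the orbifold point, with weights $\pm u$. So \eqref{int} holds for $Q_x$ with $u$ in place of $w$.

At a fixed point of $Q_x$ with weights $\pm u'$, the contact hyperplane has weights $\pm u$, from the center of mass of the pair, and $\pm u'$. Thus $s_2=u^4+u'^4$ there. Its integral along the fiber is $\frac{15}2u^2$. Integrating over $S$ gives $\int_{Z_2}s_2=\frac{15}2\cdot\frac32\neq0$.
\end{proof}

\begin{lem}\label{eight}
Let $c\in H^8(B;\bQ)$. If $c$ vanishes on $Z_1$ and $Z_2$, then $c$ is divisible by $l$. If $c$ vanishes on all test orbifolds, then $c=0$.
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{symp}. For the second, we may write $c=pl^4+ql^2s_1$.

The contact manifold $\bP^5$, with a maximal torus of $\mathrm{Sp}(3)$, is a test orbifold. On it $L=\cO(2)$, and $\xi\otimes\cO(-1)=6-\cO(1)-\cO(-1)$ in $K$-theory. So $s_1=-l^2/4$, and hence $p=q/4$.

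Next take $\bP T^*X$ with $X=(\bP^1)^3$. The Chern classes of $X$ satisfy $c_1^2=2c_2\neq0$. Therefore $y_1+y_2=c_1-l$ and $y_1^2+y_2^2=-l^2$, which gives $s_1=l^2/2-c_1l$. It follows that
\[
c=q\bigl(\tfrac34l^4-c_1l^3\bigr).
\]
Reduce this expression using $l^3=c_1l^2-c_2l+c_3$. The coefficient of $l^2$ is
\[
q\bigl(\tfrac34(c_1^2-c_2)-c_1^2\bigr)=-\tfrac54\,q\,c_2.
\]
By the projective bundle theorem $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low} in dimension $10$]
Now $\cL$ has homotopy groups $V_5,\dots,V_8$. The $k$-invariant between $V_6$ and $V_7$ is a class in $H^2(B;\mathrm{Hom}(V_6,V_7))$. Since $H^2(B;\bQ)=\bQ\,l$, it has the form $l\otimes\theta$ for a linear map $\theta\colon V_6\to V_7$.

Let $X\to B$ be a space of finite rational type with no odd rational cohomology. Then \eqref{ss} gives a natural exact sequence
\[
H^6(X;\bQ)\otimes V_6\xrightarrow{\ l\otimes\theta\ }H^8(X;\bQ)\otimes V_7\longrightarrow\bH^1(X;\cL)\xrightarrow{\ b\ }H^6(X;V_5).
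\]
This applies to $B$, and to the spaces $Z$, $Z_T$ and $\B T_s$ of any test orbifold.

By Proposition \ref{bottom}, the class $\omega$ is the image of some $a\in H^8(B;\bQ)\otimes V_7$. For each test orbifold, $\epsilon$ is likewise the image of some $a'\in H^8(Z_T;\bQ)\otimes V_7$. By Lemma \ref{epsilon}, the classes $a'|_{\B T_s}$ and $a|_Z-a'|_Z$ lie in the image of $l\otimes\theta$. We use this in two ways.

First reduce the coefficients modulo $\theta(V_6)$. Then $a'$ vanishes on each $\B T_s$, so it vanishes by \eqref{loc}. Hence $a$ vanishes on every test orbifold modulo $\theta(V_6)$. By Lemma \ref{eight},
\[
a\in H^8(B;\bQ)\otimes\theta(V_6).
\]

Second, take $Z=Z_1$ or $Z=Z_2$. Here $l=0$ on $Z_T$, so $l\otimes\theta$ is zero on $Z$ and on each $\B T_s$. The same argument now gives $a|_Z=0$ without reducing the coefficients. By Lemma \ref{eight},
\[
a\in l\,H^6(B;\bQ)\otimes V_7.
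\]

The intersection of these two subspaces is $l\,H^6(B;\bQ)\otimes\theta(V_6)$, which is the image of $l\otimes\theta$. Therefore $\omega=0$. By Lemma \ref{omega} we get $\delta=0$, and Lemma \ref{delta} completes the proof.
\end{proof}

\subsection{Further discussion of higher dimensions}
In dimension $10$, the only differential of \eqref{ss} that matters is multiplication by $l$, and we bypassed it with test orbifolds on which $l$ vanishes. From $n=3$ on there is also a differential involving multiplication by $s_1$, and the test orbifolds above do not control it. By Lemmas \ref{delta} and \ref{omega}, a positive answer to the following question would prove Conjecture \ref{conj} in all dimensions.

\begin{quest*}
Does the class $\omega\in\bH^1(\B K;\cL)$ vanish for every $n\geq3$?
\end{quest*}

\end{document}
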